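\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\divf}{\operatorname{div}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sU}{\mathcal U}
\newcommand{\sV}{\mathcal V}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Car}{\mathsf C}
\renewcommand{\P}{\mathbb P}

\begin{document}
\title{Zero-cycles with reduced modulus and the dimension of the base field}
\author{Claude}
\date{Autonomous unpublished manuscript}

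\begin{abstract}
Let $D$ be a reduced divisor on a smooth projective variety $X$ over a field $k$. We ask in which codimension $D$ must have normal crossings to ensure that the Chow group of 0-cycles with modulus $D$ equals the Suslin homology of $X\setminus D$. In characteristic zero, the answer is one more than the transcendence degree of $k$. In characteristic $p$, it is two exactly for the imperfect fields of $p$-dimension one. Over all other function fields of characteristic $p$, and over local fields of characteristic $p$, no codimension suffices. We also find all fields over which the two groups agree for every normal $X$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper asks how singular a reduced divisor may be if the Chow group of 0-cycles with modulus along it is to be homotopy invariant. Earlier work treats two extremes: arbitrary divisors over fields without absolute differentials, and simple normal crossing divisors over arbitrary fields. We study the range between them. We find the optimal hypothesis on the codimension of the singularities for every field of characteristic zero, and for every function field and every local field of positive characteristic.

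\subsection{The comparison theorem}
Let $X$ be an integral projective scheme over a field $k$ and $D\subset X$ an effective Cartier divisor with smooth complement $U$. The Kerz--Saito Chow group \cite{KeS} maps onto Suslin homology:
\[
\lambda_{X|D}\colon \CH_0(X|D)\twoheadrightarrow H^{sus}_0(U).
\]
Suppose that $X$ is smooth and $D$ is reduced. For $k$ algebraically closed, Binda and Krishna \cite[Thm.~1.1]{BK1} proved that $\lambda_{X|D}$ is bijective in positive characteristic, and need not be in characteristic zero. They later proved bijectivity when $k\subset\overline{\mathbb Q}$, and over any field when $D$ has simple normal crossings \cite[Thm.~1.1]{BK2}. Nakamura \cite[Thm.~1.1]{Na} proved it over all perfect fields of positive characteristic, where $X$ may also be a $K_0$-regular normal surface.

Put $r(k)=\dim_k\Omega^1_{k/\mathbb Z}$. In characteristic zero this is the transcendence degree of $k$ over $\mathbb Q$, and we set $\delta(k)=r(k)$. In characteristic $p$, we let $\delta(k)$ be the $p$-dimension of Kato and Kuzumaki \cite{KK}. We need only its first two values.
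\begin{itemize}
\item $\delta(k)=0$ means that $k$ is perfect and all its finite extensions have degree prime to $p$.
\item $\delta(k)\le1$ means that $[k:k^p]\le p$ and $\Br(k')[p]=0$ for every finite extension $k'/k$. This holds for all $C_1$-fields.
\end{itemize}
For $m\ge1$, we say that $(X,D)$ satisfies $(N_m)$ if there is a closed subset $\Sigma\subset D$, of codimension $>m$ in $X$, such that $X\setminus\Sigma$ is smooth and $D\setminus\Sigma$ is a reduced simple normal crossing divisor.

\begin{thm}\label{thm:main}
Assume that $\delta(k)$ is finite and that $(X,D)$ satisfies $(N_{\delta(k)+1})$. Then $\lambda_{X|D}$ is an isomorphism in each of the following cases.
\begin{enumerate}
\item $\operatorname{char}(k)=0$.
\item $\operatorname{char}(k)>0$ and $\delta(k)=0$.
\item $\operatorname{char}(k)>0$, $\delta(k)=1$ and $X$ is smooth.
\end{enumerate}
\end{thm}

In (1) and (2), the singularities of $X$ along $\Sigma$ are arbitrary. Thus (2) extends \cite[Thm.~1.1(1)]{BK1} from smooth to normal varieties. A related comparison for the Levine--Weibel Chow group over algebraically closed fields is due to Ghosh and Krishna \cite[Thm.~1.6]{GK}. The new content of (3) concerns imperfect fields, such as $\overline{\mathbb F}_p(t)$ and $\overline{\mathbb F}_p((t))$.

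\subsection{Isolated singularities in positive characteristic}
Theorem~\ref{thm:main} suggests that $(N_{\delta(k)+1})$ should suffice for smooth $X$ over every field. This is false as soon as $\delta(k)=2$, and no larger codimension repairs it. Write $[a,c)$ for the class of the Artin--Schreier cyclic algebra attached to $a\in k$ and $c\in k^\times$.

\begin{thm}\label{thm:isolated}
Let $k$ be a discretely valued field of characteristic $p$, with completion $K$. Assume that $[a,c)\ne0$ in $\Br(K)$ for some $a\in k$ and $c\in k^\times$. Then for every $d\ge2$ there is a hypersurface $D\subset\P^d_k$, smooth away from one rational point, such that neither $\lambda_{\P^d|D}$ nor its reduction modulo $p$ is injective.
\end{thm}

This applies to all global and local fields of characteristic $p$.

\subsection{The optimal codimension}
Let $m(k)$ be the least $m\ge1$ such that $\lambda_{X|D}$ is an isomorphism whenever $X$ is smooth and $(X,D)$ satisfies $(N_m)$. Put $m(k)=\infty$ if there is no such $m$.

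\begin{thm}\label{thm:optimal}
For every field, $m(k)\ge r(k)+1$. Moreover:
\begin{enumerate}
\item In characteristic zero, $m(k)=r(k)+1$.
\item In characteristic $p$, one has $m(k)=1$ if and only if $k$ is perfect, and $m(k)=2$ if and only if $k$ is imperfect and $\delta(k)=1$.
\item In characteristic $p$, one has $m(k)=\infty$ if $k$ has a discrete valuation whose residue field $\kappa$ satisfies $\delta(\kappa)\ge1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:function}
Let $k_0$ be a field of characteristic $p$. Let $k$ be finitely generated of transcendence degree $n\ge1$ over $k_0$, or let $k=k_0((t))$ and $n=1$. Then $m(k)=2$ if $n=1$ and $\delta(k_0)=0$. In all other cases $m(k)=\infty$.
\end{cor}

\begin{thm}\label{thm:normal}
The map $\lambda_{X|D}$ is an isomorphism for all normal projective $X$ over $k$ and all reduced Cartier divisors $D$ with smooth complement if and only if $\delta(k)=0$.
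\end{thm}

These results do not determine $m(k)$ for every field. For a separably closed field of characteristic $p$ with $2\le r(k)<\infty$, for example, we prove only the lower bound.

\subsection{Overview of proofs}
In characteristic zero (\S\ref{sec:zero}), results of R\"ulling and Saito bound the kernel by coherent cohomology on a resolution, and Steenbrink's vanishing theorem applies. When $\delta(k)=0$ (\S\ref{sec:dim0}), we reduce to surfaces and use the Cartier operator. When $\delta(k)=1$ (\S\ref{sec:dim1}), the kernel is generated by products of constants with elements of a similar kernel for the normalization of $D$. That kernel vanishes over $\bar k$ by \S\ref{sec:dim0}, and we conclude by a norm argument in the manner of Bass and Tate. The passage through $K_2$ of curves in $D$ follows an idea of \cite{BK2} and \cite{Na}.

The counterexamples are in \S\ref{sec:examples}. The invariant behind Theorem~\ref{thm:isolated} evaluates a Brauer class only at the points of a small analytic region. It imitates counting points on one component of a real variety \cite{CI}. Its reciprocity law comes from the patching theorem of Harbater, Hartmann and Krashen.

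\subsection*{Notations and conventions}
Differentials are absolute unless a base is shown, and $K_q$ denotes Milnor $K$-theory. The strata of a simple normal crossing divisor are required to be smooth over $k$. We write $F_v$ for the completion of a field $F$ at $v$, and $\wp(t)=t^p-t$.

\section{Preliminaries: cycle groups and local symbols}

\subsection{Local symbols on curves}
Let $Y$ be a reduced projective $k$-scheme and $J\subset Y$ a closed subscheme with smooth dense complement and ideal $I_J$. A \emph{curve on} $(Y,J)$ is a finite morphism $C\to Y$ from an integral regular projective curve, with image not contained in $J$. The group $\CH_0(Y|J)$ is the quotient of $\sZ_0(Y\setminus J)$ by the push-forwards of the cycles $\divf(g)$, where $g\in k(C)^\times$ lies in $1+I_J\sO_v$ for all $v\in C$ over $J$. Replacing $I_J\sO_v$ by $\fm_v$ gives $H_0^{sus}(Y\setminus J)$ \cite[Thm.~5.1]{Sc}. We put
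\[
N(Y|J)=\operatorname{Ker}\bigl(\CH_0(Y|J)\to H_0^{sus}(Y\setminus J)\bigr).
\]
These groups have push-forwards along projective morphisms, with $J$ pulled back, and base change maps for field extensions. They are unchanged by modifications of $Y$ along $J$.

For a curve $C$ on $(Y,J)$, weak approximation gives local symbols $(-)_v\colon k(C)_v^\times\to\CH_0(Y|J)$ as in \cite[Ch.~III]{Se}. If $v$ is not over $J$, then $(g)_v$ is the push-forward of $v(g)[v]$. If $v$ is over $J$, then $(-)_v$ kills $1+I_J\sO_v$. Finally, $\sum_v(g)_v=0$ for $g\in k(C)^\times$. The group $N(Y|J)$ is generated by the $(u)_v$ with $v$ over $J$ and $u\in1+\fm_v$.

Let $x$ be a closed point of a possibly singular integral curve $C$. We call a homomorphism on $k(C)^\times$ \emph{continuous at} $x$ if it kills some $1+\fm_x^n$.

\begin{lem}\label{lem:unique}
Let $\psi_x$ be homomorphisms from $k(C)^\times$ to an abelian group, indexed by the closed points of $C$, with $\psi_x$ continuous at $x$. If almost all of them vanish and their sum is zero, then all of them vanish.
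\end{lem}
\begin{proof}
Given $g$ and $x$, evaluate the sum on a function close to $g$ at the places over $x$, and close to $1$ at the places over the other points $x'$ with $\psi_{x'}\neq0$.
\end{proof}

In particular, for a finite map $C'\to C$ of regular curves and $v'$ over $v$, the norm between the completions satisfies
\begin{equation}\label{eq:norm1}
(u)_{v'}=(\Nm u)_v .
\end{equation}

\subsection{Milnor $K$-theory}
The Steinberg relation, applied to $-as^m$ and to $s(1+y)$, gives
\begin{align}
m\{1+as^m,s\}&=-\{1+as^m,-a\},\label{eq:st1}\\
\{1-sy/(1-s),\,s\}&=\{1+y,\,1-s-sy\}.\label{eq:st2}
\end{align}
Let $L$ be a discretely valued field with valuation ring $\sO$, maximal ideal $\fm=(s)$ and residue field $\kappa$. We normalize the tame symbol by $\tau\{u,s\}=\bar u$. Let $U^m\subset K_q(L)$ be generated by the symbols with first entry in $1+\fm^m$. By \cite[\S4]{BlK}, for $m\geq1$ there is a surjection
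\begin{equation}\label{eq:graded}
\Omega^{q-1}_\kappa\oplus\Omega^{q-2}_\kappa\twoheadrightarrow U^m/U^{m+1}.
\end{equation}
It sends $\bar a\dlog\bar b_1\wedge\cdots$ to $\{1+as^m,b_1,\dots\}$ on the first summand and to $\{1+as^m,b_1,\dots,s\}$ on the second. If $m\ne0$ in $\kappa$, the first summand already surjects, by \eqref{eq:st1}.

For $q=2$, identity \eqref{eq:st2} gives $U^{m+1}\subset\{1+\fm^m,\sO^\times\}$. The group $U^1$ is the kernel of $K_2(\sO)\to K_2(\kappa)$. It consists of the $\alpha$ for which $\alpha$ and $\{\alpha,s\}$ have trivial tame symbol. Hence norms between complete fields preserve $U^1$. They are also continuous for the filtrations $U^\bullet$ \cite[\S1.2]{Ka}.

For a regular local $\mathbb F_p$-algebra $A$ with infinite residue field, $K_2(A)$ has no $p$-torsion, and $\dlog$ identifies $K_2(A)/p$ with the closed $2$-forms fixed by the Cartier operator $\Car$. We call this the Bloch--Gabber--Kato theorem; see \cite{Mo} for this generality.

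\subsection{Symbols on surfaces}\label{sec:surf}
Let $k$ be infinite, $T$ an integral regular projective surface and $Z\subset T$ an effective divisor. Let $\sK_Z\subset\sK_{2,T}$ be the Zariski sheaf of sections whose germs at the generic points of $Z$ lie in $\{1+I_Z,\sO^\times\}$. It differs from $\operatorname{Ker}(\sK_{2,T}\to\sK_{2,Z})$ only at closed points. So the Bloch formula of Gupta, Krishna and Rathore \cite[Thm.~1.5]{GKR} says that the cycle class map is an isomorphism
\begin{equation}\label{eq:bloch}
\CH_0(T|Z)\cong H^2(T,\sK_Z).
\end{equation}
For a closed point $x$ on an integral curve $\eta\subset T$, the boundary maps of the Cousin complex give
\[
\phi_{x,\eta}\colon K_2(k(T))\to H^1_\eta(\sK_Z)\to H^2_x(\sK_Z)\to\CH_0(T|Z).
\]
These are the symbols of Parshin and Kato--Saito \cite[\S1.6]{KaS}. By construction, with a suitable choice of sign:
\begin{itemize}
\item[(P1)] $\phi_{x,\eta}$ kills the stalk of $\sK_Z$ at the generic point of $\eta$;
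\item[(P2)] $\sum_{\eta\ni x}\phi_{x,\eta}=0$ for each $x$;
\item[(P3)] $\sum_{x\in\eta}\phi_{x,\eta}=0$ for each $\eta$;
\item[(P4)] $\phi_{x,\eta}(\alpha)=\operatorname{ord}_x(\tau_\eta\alpha)[x]$ if $x\notin Z$.
\end{itemize}
If $\eta=C\not\subset Z$, then $\phi_{x,C}$ factors through $\tau_C$. For $x\in Z$, the induced map kills $1+I_Z\sO_{C,x}$ by (P1) and (P2). So if $C$ is regular at $x$, with local equation $t$, Lemma~\ref{lem:unique} gives
\begin{equation}\label{eq:curve}
\phi_{x,C}\{u,t\}=(u|_C)_x\qquad(u\in\sO_{T,x}^\times).
\end{equation}

\section{Fields of characteristic zero}\label{sec:zero}
In this section $\operatorname{char}(k)=0$, the number $r=r(k)$ is finite, and cohomology is Nisnevich cohomology.

\subsection{A consequence of results of R\"ulling and Saito}
Let $Y$ be smooth, integral and projective of dimension $d$. Let $Z$ be an effective divisor with simple normal crossing support and complement $j\colon U\to Y$. Let $\sV_Z\subset\sU_Z\subset j_*\sK_{d,U}$ be generated by the symbols $\{u,b_2,\dots,b_d\}$, where $u$ is a unit congruent to $1$ modulo $I_Z$. Here $b_i\in\sO_Y^\times$ for $\sV_Z$, and $b_i\in j_*\sO_U^\times$ for $\sU_Z$.

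\begin{lem}\label{lem:RS}
The cycle class map induces $\CH_0(Y|Z)\cong H^d(Y,\sU_Z)$.
\end{lem}
\begin{proof}
In a henselian discrete valuation ring containing $\mathbb Q$, the groups $1+\fm^m$ are divisible. So \eqref{eq:st1} shows that $\sV_Z=\sU_Z$ in codimension $\le1$, and the two sheaves have the same $H^d$.

The map $\sZ_0(U)\to H^d(Y,\sV_Z)$ is onto \cite[Thm.~2.5]{KaS} and factors through $\CH_0(Y|Z)$ \cite{RS1}. For the inverse we use \cite[Thm.~1.6]{RS2}: if a section $a\in F(U)$ of a reciprocity sheaf has modulus $(Y,Z)$, then its evaluation map $\sZ_0(U)\to F(k)$ factors through $H^d(Y,\sV_Z)$. The sheaf $F=h_0(Y,Z)_{\rm Nis}$ is a reciprocity sheaf by \cite{KSY} and \cite[Thm.~0.1]{Sa}. Its tautological section has modulus $(Y,Z)$, and the evaluation map of this section is the quotient map onto $F(k)=\CH_0(Y|Z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}
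Let $d=\dim X$. By \cite[Thm.~1.1(1)]{BK2} we may assume $\Sigma\neq\emptyset$. We have $\dim\Sigma\le d-r-2$. Choose a projective resolution $\pi\colon Y\to X$, an isomorphism outside $\Sigma$, such that $\Delta=\pi^{-1}(D)_{\rm red}$ and $E=\pi^{-1}(\Sigma)_{\rm red}$ are simple normal crossing divisors \cite[Thm.~10.45]{Ko}. Then $\pi^*D\le\Delta+nE$ for large $n$, and $N(Y|\Delta)=0$ by \cite[Thm.~1.1(1)]{BK2}. By Lemma~\ref{lem:RS}, it suffices to prove
\begin{equation}\label{eq:goal0}
H^{d-1}(Y,\sU_\Delta/\sU_{\Delta+nE})=0\quad\text{for all }n.
\end{equation}

Consider the de Rham complex
\[
\sA_n^\bullet=\Omega^\bullet_Y(\log\Delta)(-\Delta)\big/\Omega^\bullet_Y(\log\Delta)(-\Delta-nE).
\]
It is filtered by complexes $\Omega_Y^\bullet(\log\Delta)(-Z)|_{E_i}$, where $Z\ge\Delta$ and $E_i=\{s=0\}$ is a component of $E$. Locally, contraction with $s\partial_s$ is a homotopy from zero to multiplication by the multiplicity of $E_i$ in $Z$. So $\sA_n^\bullet$ is exact, and $\mathcal B_n=d\sA_n^{d-1}$ has the finite resolution $\sA_n^d\to\sA_n^{d+1}\to\cdots$.

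The map $\dlog\colon\sU_\Delta/\sU_{\Delta+nE}\to\mathcal B_n$ is onto. Indeed, for $a\in I_\Delta$, the form $da\wedge\dlog b_2\wedge\cdots$ is the image of $\{\exp a,b_2,\dots\}$, with the exponential truncated. The map is injective at the generic points of $E$: composed with \eqref{eq:graded}, it sends $\omega\in\Omega^{d-1}_\kappa$ to $s^m(m\dlog s\wedge\omega+d\omega)$. Its kernel is therefore supported in dimension $\le d-2$, and the group in \eqref{eq:goal0} is $H^{d-1}(\mathcal B_n)$.

The transition maps between the groups $H^{d-1}(\mathcal B_n)$ are onto, since $\dim E=d-1$. So it is enough to show that the systems $\{H^{d-1-i}(\sA_n^{d+i})\}_n$ are pro-zero for $i\geq0$. Put $\sF^b=\Omega^b_{Y/k}(\log\Delta)(-\Delta)$. The sheaf $\sA_n^{d+i}$ is filtered by the sheaves $\Omega_k^a\otimes_k\sF^{d+i-a}|_{nE}$ with $a\le r$. We must therefore show that $\{H^c(\sF^b|_{nE})\}_n$ is pro-zero when $b+c\ge2d-1-r$. In this range $b+c>d+\dim\Sigma$.

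Steenbrink's theorem \cite[Thm.~2(b)]{St} says that $R^t\pi_*\sF^b=0$ for $t+b>d$. By the theorem on formal functions, $\{R^t\pi_*(\sF^b|_{nE})\}_n$ is pro-zero for such $t$. All these sheaves are supported on $\Sigma$, so the Leray spectral sequence finishes the proof. \qed

\section{Fields of $p$-dimension zero}\label{sec:dim0}
In this section $\operatorname{char}(k)=p$ and $\delta(k)=0$, so $k$ is infinite and perfect. Theorem~\ref{thm:main}(2) follows from the next result, applied to the normalization of $X$.

\begin{thm}\label{thm:dim0}
Let $Y$ be normal and projective, and let $J\subset Y$ be a closed subscheme with smooth dense complement. If $J$ is reduced at each of its points of codimension one in $Y$, then $N(Y|J)=0$.
\end{thm}

\subsection{Three lemmas on surfaces}
Suppose that $Y$ is an integral surface. Choose a projective resolution $\pi\colon T\to Y$, an isomorphism outside a finite set $\Sigma\subset J$, with the following properties. The scheme $Z=\pi^{-1}(J)$ is a divisor with simple normal crossing support $\Delta$. The set $E=\pi^{-1}(\Sigma)$ is the zero set of a $\pi$-ample invertible ideal $\sI$. Finally, $Z=\Delta$ outside $E$.

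Put $\omega=\Omega^2_T$ and $\omega_n=\omega/\sI^n\omega$. Let $\sL_n$ be the image of the map of Zariski sheaves $\dlog\colon\sK_{2,T}\to\omega_n$.

\begin{lem}\label{lem:cartier}
$H^1(T,\sL_{pn})=0$ for $n\gg0$.
\end{lem}
\begin{proof}
We have $\Car(\sI^{pn}\omega)=\sI^n\omega$. Let $\rho\colon\omega_{pn}\to\omega_n$ be the projection. We claim that
\[
0\to\sL_{pn}\to\omega_{pn}\xrightarrow{\rho-\Car}\omega_n
\]
is exact. Let $A$ be the local ring of $T$ at a point of $E$, and let $\gamma\in\Omega^2_A$ satisfy $\epsilon_0:=(1-\Car)\gamma\in\sI^n\omega$. Choose successively $\epsilon_i\in\sI^{p^in}\omega$ with $\Car\epsilon_i=\epsilon_{i-1}$. Over the $\sI$-adic completion $\hat A$, the form $\gamma+\sum_{i\ge1}\epsilon_i$ is fixed by $\Car$. By the Bloch--Gabber--Kato theorem it lies in $\dlog K_2(\hat A)$. Approximating units of $\hat A$ by units of $A$ proves the claim.

Lipman's vanishing $R^1\pi_*\omega=0$ \cite[Thm.~2.3]{Li} gives $H^1(\omega_{pn})=0$. It remains to show that $\rho-\Car$ is onto on global sections. For $n\gg0$, Serre vanishing shows that $H^0(\rho)$ is onto. Let $\sigma$ be a $k$-linear section of it. Then $\varphi=\Car\sigma$ is a $p^{-1}$-linear endomorphism of the finite-dimensional space $H^0(\omega_n)$, and we need $1-\varphi$ to be onto.

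Split this space into a part where $\varphi$ is nilpotent and a part where it is bijective. On the first, $1-\varphi$ is invertible. On the second, $1-\varphi=\varphi(\varphi^{-1}-1)$, and $\varphi^{-1}-1$ is an \'etale isogeny of vector groups. It is onto on $k$-points, because its kernel is a $p$-group and the absolute Galois group of $k$ has order prime to $p$.
\end{proof}

\begin{lem}\label{lem:onto}
The map $\dlog\colon\sK_\Delta\to\sL_n$ is surjective.
\end{lem}
\begin{proof}
We show that $\sK_{2,T}/\sK_\Delta$ is $p$-divisible. If $\sO$ is a local ring of a smooth curve over $k$, then $K_2(\sO)$ is $p$-divisible, since $\Omega^2_\sO=0$. This settles the stalks away from the nodes of $\Delta$. At a node $x$ with branches $\sO_1,\sO_2$, the stalk is an extension of $K_2(\sO_2)$ by $\{1+\fm_1,\sO_1^\times\}$. The latter is the kernel of $K_2(\sO_1)\to K_2(k(x))$. It is $p$-divisible because $K_2(k(x))$ has no $p$-torsion.
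\end{proof}

\begin{lem}\label{lem:generic}
Let $(\sO,\fm)$ be the local ring of $T$ at a generic point of $E$. If $\alpha\in U^1$ and $\dlog\alpha\in\fm^n\Omega^2_\sO$, then $\alpha\in U^n+pU^1$.
\end{lem}
\begin{proof}
By induction, we may assume $\alpha\in U^m$ with $m<n$ and prove $\alpha\in U^{m+1}+pU^1$. Represent $\alpha$ by $(\beta,\bar e)\in\Omega^1_\kappa\oplus\kappa$ under \eqref{eq:graded}. The leading term of $\dlog\alpha$ is $s^m\dlog s\wedge(m\beta-d\bar e)$, so $m\beta=d\bar e$.

If $p\nmid m$, we may take $\bar e=0$, and then $\beta=0$. If $p\mid m$, then $\bar e$ is a $p$-th power and contributes an element of $pU^1$. Since $[\kappa:\kappa^p]=p$, the form $\beta$ is a sum of forms $\bar a^p\dlog\bar b$ and $\bar a\dlog(-\bar a)$. These contribute $p\{1+as^{m/p},b\}$ and, by \eqref{eq:st1}, $-m\{1+as^m,s\}$. Both lie in $pU^1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dim0}}
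We may assume $Y$ integral. There is nothing to prove if $\dim Y\le1$.

Let $Y$ be a surface and put $\sQ=\sK_\Delta/\sK_Z$. We have $N(T|\Delta)=0$ by \cite[Thm.~1.1(1)]{BK2}. So \eqref{eq:bloch} shows that $N(Y|J)$ is a quotient of $H^1(\sQ)$. The sheaf $\sQ$ is supported on $E$ and embeds in the sum of its generic stalks. Hence it is killed by a power of $p$.

Let $\bar\sQ$ be the image of $\sQ/p$ in the sum of its generic stalks. By Lemmas~\ref{lem:onto} and~\ref{lem:generic}, it is a quotient of $\sL_{pn}$ for $n\gg0$. On the curve $E$, the functor $H^1$ is right exact and vanishes on sheaves with zero generic stalks. Thus $H^1(\sQ)/p=H^1(\bar\sQ)=0$ by Lemma~\ref{lem:cartier}, and so $H^1(\sQ)=0$.

Now let $d=\dim Y\ge3$. Choose a closed $\Sigma\subset J$, of codimension $\ge2$ in $Y$, outside which $Y$ is smooth and $J$ is a smooth divisor. By \eqref{eq:norm1}, it suffices to treat the symbols on the normalization of an integral curve $C\subset Y$. Take $d-2$ general hypersurfaces of large degree containing $C$. They cut out a surface which is smooth at the generic point of $C$, meets $\Sigma$ in a finite set, and is smooth and transversal to $J$ outside $\Sigma\cup C$. Normalize its component through $C$ and resolve the singularities outside $J$. The resulting surface satisfies the hypothesis of the theorem, and the normalization of $C$ lifts to it. So the symbols $(u)_v$ with $u\in1+\fm_v$ vanish. \qed

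\section{Fields of $p$-dimension one}\label{sec:dim1}
In this section $k$ is infinite of characteristic $p$, the scheme $X$ is smooth of dimension $d\ge2$, and $D$ is geometrically reduced, with local equation $f$. Let $J\subset D$ be defined by the partial derivatives of $f$. Put $V=D\setminus J$ and $G=\CH_0(X|D)$.

A \emph{surface germ} at a closed point $x\in D$ is a regular two-dimensional quotient of $\sO_{X,x}$ in which $f\ne0$. Resolving the singularities of its closure \cite{Li} gives a regular projective surface $T\to X$. We use the symbols of \S\ref{sec:surf} for $Z=D_T$, pushed forward to $G$. The same applies to germs on $X\times\P^n$.

\subsection{Symbols along the divisor}

\begin{lem}\label{lem:residue}
For each closed point $y\in V$ there is a homomorphism $\partial_y\colon k(y)^\times\to G$ with the following property. If $v$ is a point over $y$ of a curve on $(X,D)$, and $u\in\sO_v^\times$, then
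\[
(u)_v=v(f)\,\partial_y(\Nm_{k(v)/k(y)}\bar u).
\]
\end{lem}
\begin{proof}
Take a surface germ $T$ at $y$ on which $f$ defines a regular curve $\eta$. By (P1), $\phi_{y,\eta}$ induces a map on $K_2(k(\eta))$. By (P2), this map kills $K_2(\sO_{\eta,y})$. So it equals $-\partial^T\circ\tau_y$ for some $\partial^T\colon k(y)^\times\to G$. For a regular curve germ $C\ne\eta$ in $T$, (P2) and \eqref{eq:curve} give $(u)_y=(C\cdot D)_y\,\partial^T(\bar u)$.

Thus $\partial^T$ can be computed on any curve in $T$ transversal to $D$. Two such surface germs contain transversal curves with distinct tangent lines, and these curves lie on a common surface germ. So $\partial_y=\partial^T$ is independent of $T$. Every regular curve germ in $X$ at $y$ lies on some such $T$. This proves the formula for embedded curves.

Embed an arbitrary curve in $X\times\P^n$, so that $v$ becomes a point of $V\times\P^n$. It remains to see that the map attached to this point pushes forward to $\partial_y\circ\Nm$. Choose a curve germ $C_0\subset X$ at $y$ and a curve germ $C_1\subset C_0\times\P^n$ at $v$, both with uniformizer $f$. Then $C_1\to C_0$ has ramification index one, and \eqref{eq:norm1} gives the assertion.
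\end{proof}

For a closed point $v$ of any scheme of finite type over $V$, with image $y$, we write $\partial_v=\partial_y\circ\Nm_{k(v)/k(y)}$.

\begin{lem}\label{lem:K2}
Let $B$ be a curve on $(D,J)$, with function field $F$. There are homomorphisms $\langle-\rangle_w\colon K_2(F)\to G$, for the closed points $w\in B$, with the following properties.
\begin{enumerate}
\item If $w$ is over $V$, then $\langle-\rangle_w=\partial_w\circ\tau_w$.
\item If $w$ is over $J$, then $\langle-\rangle_w$ kills $\{1+I_J\sO_w,\sO_w^\times\}$.
\item $\sum_w\langle-\rangle_w=0$.
\item Let $T$ come from a surface germ at $x$. If $B$ is the normalization of a component $\eta\ni x$ of $D_T$ of multiplicity one, then $\phi_{x,\eta}(\alpha)=-\sum_{w\mapsto x}\langle\bar\alpha\rangle_w$ for $\alpha\in K_2(\sO_{T,\eta})$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider any $(T,\eta)$ as in (4), on $X$ or on $X\times\P^n$. For each closed point $z\in\eta$, the map $-\phi_{z,\eta}$ induces $\psi_z\colon K_2(F)\to G$. These maps sum to zero. By the proof of Lemma~\ref{lem:residue}, $\psi_z=\partial_z\circ\tau_z$ for almost all $z$.

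At an arbitrary $z$, write $f=tf'$, where $t$ is an equation of $\eta$. Put $\sO=\sO_{\eta,z}$ and $\mathfrak a=f'\sO\cap\fm_z$, a nonzero ideal. By (P1) and (P2),
\begin{equation}\label{eq:conductor}
\psi_z\{1+\mathfrak a,\sO^\times\}=0.
\end{equation}
By \eqref{eq:st2}, it follows that $\psi_z\{1+s\mathfrak a,s\}=0$ for $0\ne s\in\fm_z$. So $\psi_z\{-,b\}$ is continuous at $z$ for every $b\in F^\times$.

By Lemma~\ref{lem:unique}, all pairs $(T,\eta)$ with $\eta$ regular give the same family, and we take this as $\langle-\rangle_w$. The same lemma gives (4), and (3) is clear. It remains to construct, for a given $w$, such a pair which shows (1) or (2) at $w$.

Embed $B$ in $D\times\P^n$. Let $t_1,\dots,t_e$ be minimal generators of its ideal in $X\times\P^n$ at $w$, and write $f=\sum a_it_i$. Differentiating gives $I_J\sO_w\subset(a_1,\dots,a_e)\sO_w$. After renumbering, $I_J\sO_w\subset a_1\sO_w$. On the surface germ $t_2=\dots=t_e=0$ we have $f=t_1a_1$. So $\eta=B$ has multiplicity one, and $f'=a_1$. If $w$ is over $J$, then \eqref{eq:conductor} gives (2). If $w$ is over $V$, then $a_1$ is a unit, and (1) follows from the construction of $\partial_w$.
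\end{proof}

Each $\langle-\rangle_w$ kills some $U^n$, so it extends to $K_2(F_w)$. The image of $U^1$ is killed by a power of $p$. For a finite map $B'\to B$ and $w'$ over $w$, we have
\begin{equation}\label{eq:norm2}
\langle\alpha\rangle_{w'}=\langle\Nm\alpha\rangle_w .
\end{equation}
Indeed, the right side is continuous and satisfies (1) and (3), so Lemma~\ref{lem:unique} applies. We abbreviate $\langle\{a,b\}\rangle_w$ to $\langle a,b\rangle_w$.

\subsection{The norm argument}

\begin{prop}\label{prop:tame}
Assume that $k$ is imperfect, $\delta(k)=1$ and $N(D_{\bar k}|J_{\bar k})=0$. Then $\langle U^1\rangle_w=0$ for all $B$ and $w$.
\end{prop}
\begin{proof}
We may assume that $w$ is over $J$. For finite extensions $k\subset k_1\subset k'$, the cokernel of $\Nm\colon k'^\times\to k_1^\times$ has exponent prime to $p$. Indeed, by a Sylow argument it suffices to check that norms of degree $p$ are onto. This follows from $[k_1:k_1^p]=p$ in the inseparable case, and from $\Br(k_1)[p]=0$ in the cyclic case.

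\emph{Step 1.} Suppose that $B$ is smooth over a finite extension $k_1/k$. We show that $\langle c,u\rangle_w=0$ for $c\in k_1^\times$ and $u\in1+\fm_w$.

For $k'/k_1$ finite and $c'\in k'^\times$, define $\theta_{c'}\colon\sZ_0(V_{k'})\to G$ by $[y]\mapsto\partial_y(c')$. A curve on $(D_{k'},J_{k'})$ is also a curve on $(D,J)$. Applying Lemma~\ref{lem:K2}(1)--(3) to the symbols $\{c',g\}$, we see that $\theta_{c'}$ factors through $\CH_0(D_{k'}|J_{k'})$. For $z\in\sZ_0(V_{k_1})$, base change for norms gives
\[
\theta_{c'}(z_{k'})=\theta_{\Nm c'}(z).
\]

By approximation, we may assume that $u\in F^\times$ and that $u\equiv1$ modulo $I_J$ at the other points over $J$. Let $z\in\sZ_0(V_{k_1})$ be the push-forward of $\divf(u)$. Then $\langle c,u\rangle_w=-\theta_c(z)$. The cycle $z$ is zero in Suslin homology. By hypothesis it is zero in $\CH_0(D_{\bar k}|J_{\bar k})$, hence in $\CH_0(D_{k'}|J_{k'})$ for some finite $k'/k_1$. Write $c^e=\Nm c'$ with $p\nmid e$. Then $e\,\theta_c(z)=\theta_{c'}(z_{k'})=0$. As $\langle c,u\rangle_w$ is $p$-primary, it vanishes.

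\emph{Step 2.} Suppose in addition that $w$ is $k_1$-rational, so that $F_w=k_1((s))$. By \eqref{eq:graded} and Step 1, it suffices to treat $\{1+as^m,s\}$ with $a\in k_1^\times$. Write $m=qm'$, where $q$ is a power of $p$ and $p\nmid m'$. Our symbol is the norm of $\{1+a^{1/q}s^{m'},s\}$ from $k_1^{1/q}((s))$. By \eqref{eq:norm2} we may therefore assume $p\nmid m$. This case follows from \eqref{eq:st1} and Step 1.

\emph{Step 3.} In general, choose a finite $k_1/k$ such that a component of the normalization of $(B_{k_1})_{\rm red}$ is smooth over $k_1$ and has a rational point over $w$. The completion of its function field at this point is a compositum $L_1=Lk_1$, where $L=F_w$. By Step 2 and \eqref{eq:norm2}, it suffices to show that $\Nm_{L_1/L}$ maps $U^1$ onto $U^1$.

The extension $L_1/L$ is an unramified extension followed by a purely inseparable one. In the unramified case the norm is onto on principal units, and the projection formula applies. In the purely inseparable case, $L_1\subset L^{1/q}$ for some power $q$ of $p$. Since $[L^{1/q}:L]=q^2$ and $K_2(L)$ has no $p$-torsion,
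\[
\Nm_{L^{1/q}/L}\{u^{1/q},b^{1/q}\}=\{u,b\}.
\]
As $\Nm_{L^{1/q}/L_1}$ preserves $U^1$, we are done.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(3)}
For perfect $k$ this is contained in \cite[Thm.~1.1]{Na}, and for curves it is trivial. So let $k$ be imperfect and $d\ge2$. We must show that $(u)_v=0$ for a curve $C$ on $(X,D)$, a point $v$ over $D$ and $u\in1+\fm_v$. Replacing $X$ by $X\times\P^n$, which preserves $(N_2)$, we may assume $C\subset X$.

At a codimension one point of $D_{\bar k}$, either $D_{\bar k}$ is smooth, or $f=xy$ and $I_J=(x,y)$. So the pull-back of $J$ to the normalization of $D_{\bar k}$ is reduced in codimension one. Theorem~\ref{thm:dim0} gives $N(D_{\bar k}|J_{\bar k})=0$, and Proposition~\ref{prop:tame} applies.

General hypersurfaces of large degree containing $C$ cut out a surface germ $T$ at $v$ which meets $J$ in a finite set and is transversal to $V\setminus C$. The components $\eta$ of $D_T$ through $v$ then meet $V$ and have multiplicity one. Let $t$ be an equation of $C$ in $T$, and lift $u$ to $\tilde u\in1+\fm_{T,v}$. By \eqref{eq:curve}, (P2) and Lemma~\ref{lem:K2}(4),
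\[
(u)_v=-\sum_\eta\phi_{v,\eta}\{\tilde u,t\}=\sum_\eta\sum_{w\mapsto v}\langle\tilde u,t\rangle_w .
\]
Every symbol on the right lies in $U^1$, so the sum is zero. \qed

\section{Counterexamples and optimality}\label{sec:examples}

\subsection{Residues}
Let $C$ be an integral regular projective curve over $k$, with function field $F$. We use the residues $\operatorname{Res}_v\colon\Omega^{q+1}_{F_v}\to\Omega^q_k$ of \cite[\S17]{Ku} and \cite[\S2.5]{IR}. They are obtained by taking the trace to a subfield $k((t))$ and then the coefficient of $\dlog t$. They kill regular forms, and their sum vanishes on $\Omega_F^{q+1}$. Put $(\omega,g)_v=\operatorname{Res}_v(\omega\wedge\dlog g)$. If $\omega$ is regular at $v$, this is $v(g)\operatorname{Tr}_{k(v)/k}\omega(v)$.

In characteristic $p$, let $H_p^{q+1}(F)$ be the cokernel of $\Car^{-1}-1\colon\Omega_F^q\to\Omega_F^q/d\Omega_F^{q-1}$. Thus $H^1_p(F)=F/\wp F$, and $H_p^2(F)=\Br(F)[p]$ via $a\dlog c\mapsto[a,c)$ \cite{Ka}. Traces and residues commute with $d$ and $\Car^{-1}$. So the class of $(\omega,g)_v$ in $H_p^{q+1}(k)$ depends only on the class of $\omega$ in $H_p^{q+1}(F_v)$.

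Each invariant below sends a closed point $P$ to the trace of the value of a form at $P$. By the residue theorem, it factors through the Chow group with modulus once $(\omega,g)_v=0$ at the boundary points, for all $g$ satisfying the modulus condition. We check this with the following lemma.

\begin{lem}\label{lem:log}
Let $0\neq f\in\fm_v$. If $f\omega$ and $df\wedge\omega$ are regular at $v$, then $(\omega,g)_v=0$ for all $g\in1+f\sO_v$.
\end{lem}
\begin{proof}
If $g=1+fh$, then $\omega\wedge dg=f\omega\wedge dh+h\,\omega\wedge df$ is regular.
\end{proof}

\subsection{Examples detected by global classes}

\begin{prop}\label{prop:cone}
If $n\ge1$ and $\Omega^n_k\ne0$, there is a divisor $D\subset\P^{n+1}_k$ satisfying $(N_n)$ with $N(\P^{n+1}|D)\ne0$.
\end{prop}
\begin{proof}
Use coordinates $(x_0:\dots:x_n:y)$ and put $\ell=x_0+\dots+x_n$. The divisor $D=\{x_0\cdots x_n\ell=0\}$ has simple normal crossings away from one point. The form
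\[
\omega=(y/\ell)\dlog(x_1/x_0)\wedge\dots\wedge\dlog(x_n/x_0)
\]
is defined over the prime field and has logarithmic poles at the generic points of $D$. For a local equation $f$ of $D$, the forms $f\omega$ and $df\wedge\omega$ are therefore regular in codimension one, hence everywhere. So $\omega$ defines a map $\CH_0(\P^{n+1}|D)\to\Omega^n_k$.

Choose $c_i\in k$ with $dc_1\wedge\dots\wedge dc_n\ne0$. The points $P_y=(1:c_1:\dots:c_n:y)$ form an affine line in the complement of $D$. Thus $[P_1]-[P_0]$ is zero in Suslin homology. But $\omega(P_1)\ne0=\omega(P_0)$.
\end{proof}

Now let $\operatorname{char}(k)=p$. We use a wild quotient singularity of the kind studied by Artin \cite{Ar} for $p=2$. Let $W$ be the projective completion of the line bundle $\sO(1,1)$ on $\P^1\times\P^1$, with affine coordinates $x,y$ on the base and $z$ on the fibre. Let $S\subset W$ be the closure of the zero set of
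\[
f=z^p-(xy)^{p-1}z-x^py+xy^p .
\]
It is disjoint from the section at infinity. Over the open set $\{x\ne0,\,y\ne0\}$ of $\P^1\times\P^1$, it is the \'etale cover defined by the vanishing of
\begin{equation}\label{eq:AS}
f_1=f/(xy)^p=\wp(z/xy)+x^{1-p}-y^{1-p}.
\end{equation}
Where $x=0$ and $y\ne0$, the $x$-derivative of $f/y^p$ equals $1$ on $S$, and symmetrically for $y=0$. So $S$ is smooth away from the origin $o$, and it is geometrically normal and integral.

\begin{prop}\label{prop:artin}
\begin{enumerate}
\item If $k\ne\wp k$, there is a reduced Cartier divisor $H\ni o$ on $S$ with $N(S|H)\ne0$.
\item If $\Br(k)[p]\ne0$, then $N(W|S)\ne0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $H$ be the pull-back of the curve $\prod_{i=1}^p(y-x^i)=0$. It is reduced, because $S$ is normal and is \'etale over the generic points of this curve. At each point of $S\setminus o$, one of $x^{1-p}$ and $y^{1-p}$ is regular. By \eqref{eq:AS}, they have the same class in $H^1_p$ where both are. This gives a map $\sZ_0(S\setminus H)\to k/\wp k$.

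Let $v$ be a point of a curve lying over $o$, say with $v(x)\le v(y)$. A function with modulus $H$ lies in $1+x^p\sO_v$, and Lemma~\ref{lem:log} applies to $x^{1-p}$ and $x^p$. So the map factors through $\CH_0(S|H)$.

On the curve $y=z=0$, take $g$ close to $1-ax^{p-1}$ at $o$ and close to $1$ at the other points of $H$. Then $\divf(g)\in N(S|H)$, and its image is $-(x^{1-p},g)_o=-a$. Choose $a\notin\wp k$.

(2) Blow up the fibre $x=y=0$ of $W$. Let $W_1$ and $W_2$ be the complements of the strict transforms of $\{x=0\}$ and $\{y=0\}$. They cover the blow-up. Put $\omega_1=x^{1-p}\dlog f$ and $\omega_2=y^{1-p}\dlog f$. In the chart $y=tx$ we have $f=z^p+x^pw$, where $w=t^px-tx-x^{p-2}t^{p-1}z$. Hence
\[
\omega_1=x\,dw/f=x\,d(w/z^p)/(f/z^p).
\]
It follows that $\omega_i$ is regular on $W_i$ away from the preimage of $S$, and vanishes there on the exceptional divisor. Along the preimage of $S$, it satisfies the hypothesis of Lemma~\ref{lem:log} for a local equation of $S$.

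By \eqref{eq:AS}, $\omega_1-\omega_2=df_1-\wp(z/xy)\dlog f_1$. Both forms restrict to zero on the section at infinity. So they have the same class in $H_p^2$ at every field-valued point of $W_1\cap W_2$ not over $S$. Since every curve lifts to the blow-up, we obtain a map $\CH_0(W|S)\to\Br(k)[p]$.

Choose $[a,c)\ne0$ and consider the curve $z=0$, $y=-cx^{2p}$. On it, $f=cx^{3p}(1+\epsilon)$ with $\epsilon\in x^p\sO_o$. So $\omega_1-x^{1-p}\dlog c$ is regular at $o$. Take $g$ close to $1-ax^{p-1}$ at $o$ and close to $1$ at the other points over $S$. Then $\divf(g)\in N(W|S)$ has image $-[a,c)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:isolated}}
Let $\varpi\in k$ be a uniformizer. Multiplying $c$ by a $p$-th power, we may assume that $c$ is integral. Put $n=d-1$. Let $s,x_1,\dots,x_n$ be affine coordinates on $\P^d$, with origin $o$. Put $z_i=x_i/s$ and $\gamma=\varpi/s$.

\emph{Step 1: an iterated norm form.} The polynomial
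\[
Q(u,w)=s^p(u^p-uw^{p-1}+\gamma w^p)
\]
is the norm of $su+sw\theta$, where $\wp(\theta)=\gamma$. Put $\Phi_0=0$, $\Phi_i=Q(z_i,\Phi_{i-1})$ and $\Phi=\Phi_n$. Then $\Phi\in\mathbb F_p[\varpi,s,z]$ is a norm, and it vanishes for $z=0$.

Suppose that $s$ and the $z_i$ lie in a complete valued extension $L$ of $K$, with $0<|s|\le1$ and $\gamma\notin\wp L$. By Hensel's lemma, $|\wp(t)+\gamma|\ge1$ for all $t\in L$. Hence $|Q(u,w)|\ge|sw|^p$. If $|w|<|su|$, then $|Q(u,w)|=|su|^p$. In all cases,
\[
|Q(u,w)|\ge|s|^{2p}\max(|u|,|w|)^p .
\]
By induction there is an integer $e$, depending only on $n$ and $p$, such that
\begin{equation}\label{eq:aniso}
\max_i|z_i|=1\ \Longrightarrow\ |\Phi|\ge|s|^e .
\end{equation}

\emph{Step 2: the hypersurface.} Choose a positive multiple $M$ of $p$ such that $s^M\Phi$ is a polynomial in $s$ and the $x_i$. Choose a multiple $M'$ of $p$ with $M'>M+e$, and a large integer $l$. Put
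\[
f=s^M\Phi+cs^{M'}+h,
\]
where $h\in k[s,x]$ involves only monomials of degrees between $M'+2$ and $l$. Viewed as forms of degree $l$, such $h$ realize all $1$-jets at every geometric point of $\P^d\setminus o$. So for general $h$, the hypersurface $D=\{f=0\}\subset\P^d$ is smooth away from $o$. The valuation ring of $k$ is infinite, so we may take $h$ with integral coefficients. Then
\begin{equation}\label{eq:f}
f=s^M\Phi+s^{M'}(c+s^2h'),\qquad h'\in\sO_K[s,z].
\end{equation}

\emph{Step 3: the invariant.} Let $\mathcal X$ be the blow-up of $\P^d_{\sO_K}$ along the section $o$. Let $\mathfrak o$ be the closed point $\varpi=s=z_1=\dots=z_n=0$ of its chart $\operatorname{Spec}\sO_K[s,z]$. Let $R$ be the set of closed points of $\mathcal X_K$ which specialize to $\mathfrak o$. Put $\omega=\gamma\dlog f$. In our chart the divisor $s=0$ lies over $D$, so $\omega$ is regular at the points of $R\cap U_K$. Define $\beta\colon\sZ_0(U_K)\to\Br(K)[p]$ by
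\[
\beta[P]=\begin{cases}\operatorname{Tr}_{K(P)/K}\,\omega(P)&\text{if }P\in R,\\0&\text{otherwise.}\end{cases}
\]
Let $C$ be a curve on $(\P^d_K,D_K)$, with function field $F$, and lift it to $\mathcal X_K$. We claim that
\begin{equation}\label{eq:recip}
\sum_{v\text{ over }R}(\omega,g)_v=0\ \text{ in }\Br(K)\qquad(g\in F^\times).
\end{equation}

We may assume that $C$ meets $R$. Put $A=[\gamma,f)\in\Br(F)$. Let $\mathcal C$ be the normalization in $F$ of the closure of the image of $C$ in $\mathcal X$. It is a normal projective model of $C$, finite over $\mathcal X$. So the preimage $\Pi\subset\mathcal C$ of $\mathfrak o$ is finite.

Let $\eta$ be the generic point of a component of the closed fibre of $\mathcal C$ which meets $\Pi$. We show that $A$ vanishes over $F_\eta$. This is clear if $\gamma\in\wp F_\eta$. Otherwise $|\gamma|\ge1$, so $|s|<1$. The functions $s,z_i$ are regular at $\eta$, and they do not all vanish there, because $\eta$ does not map to $\mathfrak o$. Hence $\max|z_i|=1$. By \eqref{eq:aniso} and \eqref{eq:f}, $f=s^M\Phi\cdot(1+sy)$ with $|y|\le1$. As $s^M\Phi$ is a norm, $A$ is zero if $y=0$, and otherwise it is the class of
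\[
\gamma\dlog(1+sy)=\frac{\varpi y}{1+sy}\,\dlog(sy).
\]
The coefficient on the right has absolute value $<1$, so it lies in $\wp F_\eta$. Thus $A$ vanishes over $F_\eta$.

Enlarge $\Pi$ to a finite set $\mathcal P$ of closed points of the closed fibre which meets every component and contains all points where two components meet. We use the fields of \cite[\S3]{HHK}: $F_P$ for $P\in\mathcal P$, $F_O$ for each component $O$ of the complement of $\mathcal P$ in the closed fibre, and $F_b$ for each branch $b$ of the closed fibre at a point of $\mathcal P$. The patching theorem \cite[Thm.~2.3 and \S3]{HHK} says that $\mathrm{PGL}_p$-torsors over the $F_P$ and $F_O$, with isomorphisms over the $F_b$, come from a torsor over $F$.

Take the cyclic algebra $A$ over $F_P$ for $P\in\Pi$, and the matrix algebra over the other $F_P$ and over all $F_O$. These data are compatible, because $F_b$ contains $F_\eta$ when $b$ lies on $\eta$. They give a class $A'\in\Br(F)[p]$. For a closed point $v\in C$, the field $F_v$ contains the field $F_P$ or $F_O$ attached to the specialization of $v$. So over $F_v$, the class $A'$ equals $A$ if $v$ is over $R$, and is zero otherwise. The residue theorem for a form representing $A'$ now gives \eqref{eq:recip}.

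In our chart $f\in s^p\sO_K[s,z]$. So $f\omega=\gamma\,df$ is regular, and $df\wedge\omega=0$. By Lemma~\ref{lem:log} and \eqref{eq:recip}, the map $\beta$ factors through $\CH_0(\P^d_K|D_K)$.

\emph{Step 4: a cycle in the kernel.} Consider the line $x_1=\dots=x_n=0$ over $k$. Its point $s=0$ lifts to a point of $R$. On this line $f=s^{M'}(c+s^2h')$, so $\omega-\gamma\dlog c$ is regular at $s=0$. Choose $g\in k(s)^\times$ close to $1+as/\varpi$ at $s=0$ and close to $1$ at the other points over $D$. Then $\divf(g)$ is zero in $H_0^{sus}(U)$. By \eqref{eq:recip},
\[
\beta(\divf(g)_K)=-(\omega,g)_{s=0}=-[a,c)\ne0 .
\]
Since $p\beta=0$, the class of $\divf(g)$ is nonzero even in $\CH_0(\P^d|D)/p$. \qed

\subsection{Proofs of the optimality statements}
A pair over a finite separable extension of $k$ is also a pair over $k$, with the same cycle groups and the same conditions $(N_m)$. So counterexamples may be constructed over such an extension.

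\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Proposition~\ref{prop:cone} gives $m(k)\ge r(k)+1$. With Theorem~\ref{thm:main}(1), this proves (1). With \cite[Thm.~1.1]{Na}, it proves the first assertion of (2).

Let $k$ be imperfect. If $\delta(k)=1$, then $m(k)=2$ by Theorem~\ref{thm:main}(3). If $r(k)\ge2$, then $m(k)\ge3$. In the remaining case, $r(k)=1$ and $\Br(k')[p]\ne0$ for some finite $k'/k$. Then $k'=k_s^{1/q}\cong k_s$, where $k_s/k$ is separable. The pair $(W,S)$ over $k_s$ satisfies $(N_2)$, so Proposition~\ref{prop:artin}(2) gives $m(k)\ge3$.

For (3), we verify the hypothesis of Theorem~\ref{thm:isolated}. Suppose that $\kappa$ is imperfect, and let $c$ be a unit with $\bar c\notin\kappa^p$. Then $[1/\varpi,c)\ne0$ over $K$, because a unit norm from a totally ramified extension of degree $p$ has residue in $\kappa^p$. Suppose that $\kappa$ is perfect. After a finite separable extension of $k$, there is a unit $a$ with $\bar a\notin\wp\kappa$, and then $[a,\varpi)\ne0$ over $K$. The hypersurfaces of Theorem~\ref{thm:isolated} satisfy $(N_{d-1})$ with $d$ arbitrary. So $m(k)=\infty$.
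\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:function}]
Suppose that $n=1$ and $\delta(k_0)=0$. By the theorems of Tsen and Lang, every Brauer class over a finite extension of $k$ is split by a constant field extension, and this has degree prime to $p$. So $\delta(k)=1$, and $m(k)=2$.

In the other cases, choose a discrete valuation whose residue field $\kappa$ is finitely generated of transcendence degree $n-1$ over $k_0$. If $n\ge2$ or $k_0$ is imperfect, then $\kappa$ is imperfect. Otherwise, a Sylow $p$-subgroup of the absolute Galois group of $k_0$ is nontrivial and torsion-free, so it meets every open subgroup nontrivially. In each case $\delta(\kappa)\ge1$, and Theorem~\ref{thm:optimal}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
If $\delta(k)=0$, then $k$ is perfect, such a pair satisfies $(N_1)$, and Theorem~\ref{thm:main} applies. If $\Omega^1_k\ne0$, Proposition~\ref{prop:cone} gives a counterexample. In the remaining case, $k$ is perfect of characteristic $p$ and $k'\ne\wp k'$ for some finite extension $k'$. Then Proposition~\ref{prop:artin}(1) gives a counterexample.
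\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} M.~Artin, \emph{Wildly ramified $\mathbb Z/2$ actions in dimension two}, Proc. Amer. Math. Soc. 52 (1975).
\bibitem{BK1} F.~Binda, A.~Krishna, \emph{Zero-cycle groups on algebraic varieties}, arXiv:2104.07968.
\bibitem{BK2} F.~Binda, A.~Krishna, \emph{Suslin homology via cycles with modulus and applications}, Trans. Amer. Math. Soc. 376 (2023); arXiv:2202.06808.
\bibitem{BlK} S.~Bloch, K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).
\bibitem{CI} J.-L.~Colliot-Th\'el\`ene, F.~Ischebeck, \emph{L'\'equivalence rationnelle sur les cycles de dimension z\'ero des vari\'et\'es alg\'ebriques r\'eelles}, C. R. Acad. Sci. Paris 292 (1981).
\bibitem{GK} M.~Ghosh, A.~Krishna, \emph{Zero-cycles on normal varieties}, arXiv:2012.11249.
\bibitem{GKR} R.~Gupta, A.~Krishna, J.~Rathore, \emph{A decomposition theorem for 0-cycles and applications}, arXiv:2109.10037.
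\bibitem{HHK} D.~Harbater, J.~Hartmann, D.~Krashen, \emph{Local-global principles for torsors over arithmetic curves}, Amer. J. Math. 137 (2015); arXiv:1108.3323.
\bibitem{IR} F.~Ivorra, K.~R\"ulling, \emph{$K$-groups of reciprocity functors}, J. Algebraic Geom. 26 (2017).
\bibitem{KSY} B.~Kahn, S.~Saito, T.~Yamazaki, \emph{Reciprocity sheaves, II}, arXiv:1707.07398.
\bibitem{Ka} K.~Kato, \emph{A generalization of local class field theory by using $K$-groups, II}, J. Fac. Sci. Univ. Tokyo 27 (1980).
\bibitem{KK} K.~Kato, T.~Kuzumaki, \emph{The dimension of fields and algebraic $K$-theory}, J. Number Theory 24 (1986).
\bibitem{KaS} K.~Kato, S.~Saito, \emph{Global class field theory of arithmetic schemes}, Contemp. Math. 55 (1986).
\bibitem{KeS} M.~Kerz, S.~Saito, \emph{Chow group of 0-cycles with modulus and higher-dimensional class field theory}, Duke Math. J. 165 (2016).
\bibitem{Ko} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
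\bibitem{Ku} E.~Kunz, \emph{K\"ahler differentials}, Vieweg, 1986.
\bibitem{Li} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978).
\bibitem{Mo} M.~Morrow, \emph{$K$-theory and logarithmic Hodge--Witt sheaves of formal schemes in characteristic $p$}, arXiv:1512.04703.
\bibitem{Na} T.~Nakamura, \emph{The comparison of the 0-th Suslin homology and Chow groups of 0-cycles with modulus}, arXiv:2412.03891.
\bibitem{RS1} K.~R\"ulling, S.~Saito, \emph{Cycle class maps for Chow groups of zero-cycles with modulus}, arXiv:2111.00214.
\bibitem{RS2} K.~R\"ulling, S.~Saito, \emph{Ramification theory of reciprocity sheaves, I, Zariski--Nagata purity}, arXiv:2111.01459.
\bibitem{Sa} S.~Saito, \emph{Purity of reciprocity sheaves}, Adv. Math. 366 (2020).
\bibitem{Sc} A.~Schmidt, \emph{Singular homology of arithmetic schemes}, Algebra Number Theory 1 (2007).
\bibitem{Se} J.-P.~Serre, \emph{Algebraic groups and class fields}, Springer, 1988.
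\bibitem{St} J.~Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque 130 (1985).
\end{thebibliography}
\end{document}
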